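\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nn}{\nonumber}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\title{Optimal Cost of the Multistage Witsenhausen Problem\\ with Feedback in the Vector Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Witsenhausen's counterexample repeated over time. A controller that sees the state and pays for its input shares a scalar Gaussian plant with a controller that has a free input and noisy measurements, and these measurements are fed back to the first controller. Both act on $n$ copies of the plant. The main result is the exact optimal cost as $n\to\infty$, over all policies and for all parameters, for every finite horizon and for the infinite-horizon average cost. The latter is a convex optimization over one monotone function on the unit interval, and it is a lower bound for every $n$. When the process noise is large, the solution reduces to a minimization over two numbers and the feedback is not needed. In general, codewords must be stored in the plant and decoded at later stages, and we show that the gain from doing so is unbounded.
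\end{abstract}

\section{Introduction}
Witsenhausen's counterexample \cite{Wit} is the basic control problem in which one controller helps another by signaling through the plant. Much of what is known about it comes from the vector version of Grover and Sahai \cite{GS}, where the controllers act on $n$ independent copies. Their combination of linear control and dirty-paper coding was found to be within a factor $1.3$ of the optimum as $n\to\infty$ in \cite{GWS}, and to be optimal in \cite{CM}. These results concern a single stage, as do the variants with causality across the coordinates \cite{ZLO}. Less is known when the plant keeps evolving. Park and Sahai \cite{PS} determined the cost of a scalar infinite-horizon problem with two controllers to within a constant factor, using policies that signal over several stages. Recently, Zhu and Ba\c{s}ar \cite{ZB} solved a multistage extension with memoryless controllers within the class of linear signaling policies. We know of no exact solution over all policies beyond the first stage, even in the vector limit. In this paper we give one, for the information structure of a channel with feedback.

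The plant has a state $\vs_t\in\mathbb R^n$ and is given by
\begin{align}\label{eq:plant}
\vxi_t&=\vs_t+\vx_t,\qquad \vy_t=\vxi_t+\vv_t,\qquad
\vs_{t+1}=a(\vxi_t-\vu_t)+\vw_t,
\end{align}
where $a\ne0$, and $\vv_t\sim\mathcal N(0,I)$ and $\vs_1,\vw_t\sim\mathcal N(0,WI)$ are independent with $W>0$. The \emph{leader} chooses $\vx_t$ as a function of $(\vs^t,\vy^{t-1})$, and the \emph{follower} chooses $\vu_t$ as a function of $\vy^t$. The cost of stage $t$ is
\begin{align}\label{eq:stage}
\frac1n\E\big[k^2\|\vx_t\|^2+\|\vxi_t-\vu_t\|^2\big],\qquad k>0.
\end{align}
The model contains the following cases.
\begin{enumerate}
\item A single stage is Witsenhausen's problem for $n=1$, and the problem of \cite{GS} for large $n$.
\item With $\vx_t=0$, the follower faces a standard LQG problem and runs a Kalman filter.
\item If the leader ignores $\vy^{t-1}$, we get a vector problem of the type in \cite{PS}, with one noiseless observation and one free input.
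\end{enumerate}

Our main contribution is to express the optimal cost of \eqref{eq:plant}--\eqref{eq:stage} as a convex optimization. The plan is that of Sabag, Kostina and Hassibi \cite{SKH} for the feedback capacity of channels with memory. They make the receiver's error covariance a decision variable, constrain it by its Riccati recursion, show that the resulting problem is convex, and average over time. One covariance is not enough here, because the leader can quantize the state and make the follower's posterior far from Gaussian. We replace it by the entropy power of the posterior at all levels of added noise. This curve evolves exactly, under any policy, by a pointwise Riccati map. The leader's effort is then bounded by a transport inequality between two such curves, and a layered code attains the bound.

Optimal transport was brought to Witsenhausen's problem in \cite{WV}. Our transport inequality integrates the dimensional evolution variational inequality of \cite{BGG,EKS} along two heat flows, and is related in spirit to the rate-distortion integrals in \cite{Liu}. The code extends the hybrid scheme of \cite{GS}, with multistage signaling as in \cite{PS}. It is analyzed with likelihood encoders \cite{SCP}, which were used over successive blocks in \cite{KH}.

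\section{The setting and Preliminaries}
This section defines the optimal cost and the objects in which it is expressed.

\subsection{The setting and notation}
Let $J_{n,T}$ be the infimum, over all measurable policies, of the average of \eqref{eq:stage} over $t=1,\dots,T$. Let $J_{n,\infty}$ be the infimum of the $\limsup$ of these averages as $T\to\infty$. Under a policy with finite cost, all signals are square integrable. Logarithms are natural, $h$ is differential entropy, and $\vz\sim\mathcal N(0,I)$ is independent of everything else. For functions on $(0,1)$, $\|\cdot\|$ is the $L^2$ norm, and $|\cdot|$ is Lebesgue measure.

\subsection{Profiles and their Riccati recursion}
A \emph{profile} is a nonnegative, nondecreasing $f\in L^2(0,1)$. We associate with it
\begin{align}\label{eq:N}
\sigma_f(p)\triangleq\int_0^pf^2,\qquad
N_f(\tau)\triangleq\inf_{0<p\le1}\frac{\sigma_f(p)+\tau}{p},\quad\tau\ge0.
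\end{align}
Since $\int(\lambda-f^2)^+=\max_p\{p\lambda-\sigma_f(p)\}$, the \emph{curve} $N_f$ is a water level:
\begin{align}\label{eq:water}
\int_0^1\big(N_f(\tau)-f^2\big)^+=\tau,\qquad N_f(0)=f(0+)^2,\qquad
\sigma_f(p)=\sup_{\tau\ge0}\{pN_f(\tau)-\tau\}.
\end{align}
For $\tau>0$, the minimizers in \eqref{eq:N} form the interval from
\[
p_f(\tau)\triangleq|\{f^2<N_f(\tau)\}|>0
\]
to $|\{f^2\le N_f(\tau)\}|$. The left derivative of $N_f$ at $\tau$ is $1/p_f(\tau)$.

The map $f\mapsto N_f$ is a bijection onto the set $\mathcal C$ of continuous concave functions $N$ on $[0,\infty)$ for which $N(\tau)-\tau$ is nonnegative and bounded. Indeed, the inverse of $N\in\mathcal C$, extended by zero, is convex. Its derivative is a distribution function with finite mean, and $f^2$ is the corresponding quantile function. Geometric means of curves in $\mathcal C$ lie in $\mathcal C$, so $\{\log N:N\in\mathcal C\}$ is a convex set of functions on $(0,\infty)$.

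Define a number $m(f)$ and a profile $\cT f$ by
\begin{align}\label{eq:T}
m(f)\triangleq1-\frac{N_f'(1-)}{N_f(1)},\qquad
N_{\cT f}(\tau)\triangleq\frac{a^2+W+\tau}{N_f(1)}\,N_f(\theta(\tau)),\qquad
\theta(\tau)\triangleq\frac{W+\tau}{a^2+W+\tau}.
\end{align}
Both $m(f)$ and $\log N_{\cT f}$ are affine in $\log N_f$. The next lemma shows that $\cT$ is well defined and acts through the Riccati map
\[
\rho(\sigma)\triangleq\frac{a^2\sigma}{1+\sigma}+W.
\]

\begin{lemma}[Riccati recursion]\label{lem:ric}
For a profile $f$, let
\[
p^*=p_f(1),\qquad \hat p=p_f(\theta(0))\le p^*,\qquad
\phi(p)=\frac{pN_f(1)}{1+\sigma_f(p)},\qquad \hat q=\phi(\hat p).
\]
Then $\phi$ is strictly increasing on $(0,p^*]$ and nonincreasing on $[p^*,1]$, with $\phi(p^*)=1$. The profile $g=\cT f$ exists, satisfies $g\ge\sqrt W$, and is constant on $(0,\hat q)$. Moreover,
\begin{align}\label{eq:ric}
m(f)=\frac{\sigma_f(p^*)}{1+\sigma_f(p^*)},\qquad
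\sigma_g(\phi(p))=\rho(\sigma_f(p))\quad\text{for }p\in[\hat p,p^*].
\end{align}
\end{lemma}
\begin{proof}
The identity $p^*N_f(1)=1+\sigma_f(p^*)$ gives $\phi(p^*)=1$ and the formula for $m(f)$. Almost everywhere, $\phi'(p)$ has the sign of
\[
1+\sigma_f(p)-pf(p)^2=1-\int(f(p)^2-f^2)^+.
\]
By \eqref{eq:water}, this is positive for $p<p^*$ and nonpositive for $p>p^*$. Substituting \eqref{eq:N} in \eqref{eq:T} gives
\begin{align}\label{eq:Tmin}
N_{\cT f}(\tau)=\min_{0<p\le1}\frac{\rho(\sigma_f(p))+\tau}{\phi(p)},
\end{align}
with the same minimizers as $N_f(\theta(\tau))$. This function is concave and lies between $W+\tau$ and $\rho(\sigma_f(p^*))+\tau$. Hence it belongs to $\mathcal C$, and $g\ge\sqrt W$.

If $p$ is a minimizer in \eqref{eq:Tmin} for some $\tau\ge0$, the last identity in \eqref{eq:water} gives $\sigma_g(\phi(p))=\rho(\sigma_f(p))$. The point $\hat p$ is a minimizer for $\tau=0$. If $\hat p<p<p^*$, then $N_f(\theta(0))\le f(p)^2<N_f(1)$, so $f(p)^2=N_f(\theta(\tau))$ for some $\tau$, and $p$ is a minimizer for that $\tau$. The endpoint $p^*$ follows by continuity. Finally, the case $\tau=0$ reads $\sigma_g(\hat q)=\hat q\,g(0+)^2$, so $g$ is constant on $(0,\hat q)$.
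\end{proof}

\section{Optimal Cost}\label{sec:main}
We can now state the solution.

\begin{theorem}[Multistage problem]\label{th:main}
For all $a\neq0$, $W>0$ and $k>0$, the optimal average cost of \eqref{eq:plant}--\eqref{eq:stage} satisfies
\begin{align}\label{eq:main}
\lim_{n\to\infty}J_{n,\infty}=\inf_nJ_{n,\infty}=J^*\triangleq\inf_f\big\{k^2\|f-\cT f\|^2+m(f)\big\},
\end{align}
where the infimum is over profiles. For every finite horizon $T$,
\begin{align}\label{eq:finite}
\lim_{n\to\infty}J_{n,T}=\inf_nJ_{n,T}=\inf_{f_1,\dots,f_T}\frac1T\sum_{t=1}^T\big[k^2\|f_t-g_t\|^2+m(f_t)\big],
\end{align}
where $g_1\equiv\sqrt W$ and $g_{t+1}=\cT f_t$. Both objectives are convex in the logarithms of the curves.
\end{theorem}

In \eqref{eq:main}, the profiles $\cT f$ and $f$ describe the follower's uncertainty about the state before and after the leader acts. In the optimal scheme, $\sigma_f(p)$ is the error variance of an observer who knows $\frac12\log(1/p)$ nats per copy more than the follower. By \eqref{eq:ric}, each such observer runs its own Kalman filter. Constant profiles correspond to linear policies.

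\subsection{Example: A fast plant}\label{sec:ex}
We begin with profiles that have two values. Fix $\Pi\ge0$ and $0\le m\le\Pi/(1+\Pi)$, and put
\[
b=\frac m{1-m},\qquad p^*=\frac{1+b}{1+\Pi},\qquad\Sigma=a^2m+W.
\]
Let $f^2=b/p^*$ on $(0,p^*)$ and $f^2=1+\Pi$ on $(p^*,1)$. Then $N_f(1)=1+\Pi$ and $\hat p=p_f(1)=p^*$, so $m(f)=m$ and $\cT f\equiv\sqrt\Sigma$. This is the scheme of \cite{GS} applied afresh at each stage. Its best cost is
\begin{align}\label{eq:J1}
J^{(1)}=\min_{\Pi,m}\ \Big\{m+k^2\Big[\Sigma+\Pi-2\sqrt{\frac{\Sigma}{1+\Pi}}\Big(\Pi+\frac{\sqrt m}{1+\sqrt m}\Big)\Big]\Big\}.
\end{align}

Now take $a\ge10$, $W=1/a$ and $k^2=a$. We claim that
\begin{align}\label{eq:gap}
J^*\le3/a,\qquad J^{(1)}\ge1/3.
\end{align}
For the first bound, choose $\nu\in(a/2,a+2)$ with
\[
\nu=1+b+\frac{a^2b}{1+b},\qquad b=W(1-1/\nu).
\]
Such a $\nu$ exists by the intermediate value theorem. Put $p^*=(1+b)/\nu$ and $\hat p=p^*/\nu$, and let $f^2$ equal $0$, $W/p^*$ and $\nu$ on $(0,\hat p)$, $(\hat p,p^*)$ and $(p^*,1)$, respectively. Then $\sigma_f(p^*)=b$ and $N_f(1)=\nu$. Since $\theta(0)\le W/\nu$, these $p^*$ and $\hat p$ are those of Lemma~\ref{lem:ric}, and $\hat q=p^*$. By \eqref{eq:ric}, $(\cT f)^2$ equals $W/p^*$ on $(0,p^*)$ and $\nu$ on $(p^*,1)$. The cost is therefore $b/(1+b)+k^2W/\nu\le3/a$. Here the leader only quantizes the fresh noise. The plant amplifies the codeword, and the follower decodes it one stage later.

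For the second bound, return to the notation of \eqref{eq:J1}. Its bracket equals
\[
(\sqrt{p^*\Sigma}-\sqrt b)^2+(1-p^*)(\sqrt{1+\Pi}-\sqrt\Sigma)^2.
\]
We may assume $m<1/3$, so that $b<1/2$ and $b\le0.015\Sigma$. If $p^*\ge1/2$, the first term exceeds $W/3$. If $p^*<1/2$ and $|\sqrt{1+\Pi}-\sqrt\Sigma|\ge0.26$, the second term exceeds $1/30$. In the remaining case $\sqrt{p^*\Sigma}\ge0.81\sqrt{1+b}$, and the first term exceeds $1/30$. This proves \eqref{eq:gap}, so repeating the single-stage solution can lose an unbounded factor.

\subsection{On the feedback assumption}
The lower bound in Theorem~\ref{th:main} also holds when the leader does not see $\vy^{t-1}$, since such policies form a subclass. In the following regime it remains tight.

\begin{theorem}[Large process noise]\label{th:closed}
If $W\ge a^2$, then $J^*=J^{(1)}$. This value is approached as $n\to\infty$ by policies in which the leader sees only the state.
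\end{theorem}

For $W<a^2$, our scheme may use the feedback, and without feedback we have only the lower bound. Likewise, for a fixed $n$, and in particular for $n=1$, Theorem~\ref{th:main} gives only a lower bound.

\section{Proof of the main result}
We first attach a profile to an arbitrary posterior and follow it through one stage. We then prove the lower bound, the achievability and Theorem~\ref{th:closed}.

\subsection{The follower's posterior}
For a square-integrable $\vxi\in\mathbb R^n$ and a random element $Q$, let
\begin{align}\label{eq:EP}
N_{\vxi|Q}(\tau)\triangleq\frac1{2\pi e}\exp\Big(\frac2nh(\vxi+\sqrt\tau\vz\,|\,Q)\Big),\qquad\tau>0,
\end{align}
extended to $\tau=0$ by continuity. For each value of $Q$, the entropy power is concave in $\tau$ by Costa's theorem \cite{Costa}. The function \eqref{eq:EP} is a geometric mean of these, so it is concave. It lies between $\tau$ and $\tau+\E\|\vxi\|^2/n$, and hence belongs to $\mathcal C$. We call the corresponding profile the \emph{profile of $\vxi$ given $Q$}.

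\begin{lemma}[One stage]\label{lem:stage}
Let $f$ be the profile of $\vxi$ given $Q$. Let $\vy=\vxi+\vv$ and $\vs'=a(\vxi-\vu)+\vw$, where $\vu$ is a square-integrable function of $(Q,\vy)$, and the noises are as in \eqref{eq:plant} and independent of $(\vxi,Q)$. Then $\frac1n\E\|\vxi-\vu\|^2\ge m(f)$, and the profile of $\vs'$ given $(Q,\vy)$ is $\cT f$.
\end{lemma}
\begin{proof}
We have $\log N_f(\tau)=\log\tau+\frac2nI(\vxi;\vxi+\sqrt\tau\vz|Q)$. By the I-MMSE relation \cite{GSV}, its derivative at $\tau=1$ is $1-\frac1n\E\|\vxi-\E[\vxi|Q,\vy]\|^2$. This gives the first claim. For the second, put $\beta=(W+\tau)/a^2$ and write
\begin{align}
h(\vs'+\sqrt\tau\vz|Q,\vy)
&=n\log|a|+h(\vxi+\sqrt\beta\vz,\ \vxi+\vv\,|\,Q)-h(\vy|Q)\nn\\
&\stackrel{(a)}=n\log|a|+h(\sqrt\beta\vz-\vv)+h\Big(\vxi+\frac{\sqrt\beta\vz+\beta\vv}{1+\beta}\,\Big|\,Q\Big)-h(\vy|Q).\nn
\end{align}
Step $(a)$ is a linear change of variables with determinant one, after which the two noise terms are independent. Their variances are $1+\beta$ and $\beta/(1+\beta)=\theta(\tau)$, so exponentiating gives \eqref{eq:T}.
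\end{proof}

\subsection{The cost of the leader's action}
The transport inequality and the convexity both follow from one comparison principle.

\begin{lemma}[Comparison]\label{lem:comp}
Let $f,g$ be profiles and $\Omega:[0,\infty)^2\to[0,\infty)$. Suppose that, for all $0\le\tau_1\le\tau_2$ and $\tau'\ge0$,
\begin{align}\label{eq:hyp}
\Omega(\tau_2,\tau')-\Omega(\tau_1,\tau')\le\int_{\tau_1}^{\tau_2}\Big(1-\sqrt{N_f(\tau')/N_g(\tau)}\Big)d\tau,
\end{align}
and that the same holds in the second argument with $f$ and $g$ exchanged. Then $\Omega(0,0)\ge\|f-g\|^2$.
\end{lemma}
\begin{proof}
Take $0=p_0<p_1<\dots<p_K<1$. In this proof, $f_i=f(p_i)$ and $g_i=g(p_i)$, with right limits at $p_0$, and $f_{K+1}=g_{K+1}=\gamma\triangleq\max(f_K,g_K)$. Put
\[
\tau_i=\int(g_i^2-g^2)^+,\qquad\tau_i'=\int(f_i^2-f^2)^+.
\]
Then $\tau_0=\tau_0'=0$, $N_g(\tau_i)=g_i^2$ and $N_f(\tau'_i)=f_i^2$. For $\tau>\tau_{i-1}$ we have $1/N_g'(\tau-)=p_g(\tau)\ge p_{i-1}$, so
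\[
\int_{\tau_{i-1}}^{\tau_i}N_g^{-1/2}d\tau\ge2p_{i-1}(g_i-g_{i-1}).
\]
The same holds for $f$. Increasing the first argument of $\Omega$ and then the second, we obtain
\begin{align}
\Omega(\tau_i,\tau_i')-\Omega(\tau_{i-1},\tau_{i-1}')
&\le(\tau_i-\tau_{i-1})+(\tau_i'-\tau_{i-1}')-2p_{i-1}\big[f_{i-1}(g_i-g_{i-1})+g_i(f_i-f_{i-1})\big].\nn
\end{align}
The bracket equals $f_ig_i-f_{i-1}g_{i-1}$. Sum by parts over $i=1,\dots,K+1$, and use $\Omega\ge0$, $\tau_{K+1}\le\gamma^2-\sigma_g(p_K)$ and $\tau'_{K+1}\le\gamma^2-\sigma_f(p_K)$. The result is
\[
\Omega(0,0)\ge\sigma_f(p_K)+\sigma_g(p_K)-2\sum_{i=1}^K(p_i-p_{i-1})f_ig_i-2(1-p_K)\gamma^2.
\]
Refining the partition with $p_K$ fixed turns the sum into $\int_0^{p_K}fg$. Finally, let $p_K\to1$, and note that $(1-p_K)\gamma^2\le\int_{p_K}^1(f^2+g^2)\to0$.
\end{proof}

\begin{lemma}[Transport inequality and convexity]\label{lem:transport}
If $f$ and $g$ are the profiles of $\vxi$ and $\vs$ given $Q$, then
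\begin{align}\label{eq:transport}
\frac1n\E\|\vxi-\vs\|^2\ge\|f-g\|^2.
\end{align}
Moreover, $\|f-g\|^2$ is jointly convex in $(\log N_f,\log N_g)$.
\end{lemma}
\begin{proof}
Suppose first that $Q$ is constant. Let $\mu_\tau$ and $\nu_{\tau'}$ be the laws of $\vs+\sqrt\tau\vz$ and $\vxi+\sqrt{\tau'}\vz$. Let $\Omega(\tau,\tau')$ be their squared quadratic Wasserstein distance, divided by $n$. For this $\Omega$, \eqref{eq:hyp} is the inequality of \cite{BGG,EKS}, and we include its short proof.

Fix $\tau,\tau'>0$ and write $\nu=\nu_{\tau'}$. By Kantorovich duality, $n\Omega$ is the sum of the two second moments minus $2C(\tau)$, where
\[
C(\tau)=\min_{\psi\text{ convex}}\Big\{\int\psi\,d\mu_\tau+\int\psi^*d\nu\Big\}.
\]
The minimizer $\psi$ is finite on $\mathbb R^n$, its gradient maps $\mu_\tau$ to $\nu$, and the Monge--Amp\`ere equation holds almost everywhere with the Alexandrov Hessian \cite[Thms.~2.12 and 4.8]{Villani}. Hence $\int\log\det D^2\psi\,d\mu_\tau=h(\nu)-h(\mu_\tau)$. Using this $\psi$ as a candidate for $C(\tau-\epsilon)$,
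\begin{align}
\liminf_{\epsilon\downarrow0}\frac{C(\tau)-C(\tau-\epsilon)}\epsilon
&\ge\liminf_{\epsilon\downarrow0}\frac1\epsilon\int\E\big[\psi(\zeta+\sqrt\epsilon\vz)-\psi(\zeta)-\sqrt\epsilon\,\nabla\psi(\zeta)^T\vz\big]d\mu_{\tau-\epsilon}(\zeta)\nn\\
&\stackrel{(a)}\ge\frac12\int\operatorname{Tr}D^2\psi\,d\mu_\tau
\stackrel{(b)}\ge\frac n2\,e^{(h(\nu)-h(\mu_\tau))/n}=\frac n2\sqrt{\frac{N_f(\tau')}{N_g(\tau)}}.\nn
\end{align}
Step $(a)$ is Fatou's lemma, since the integrand is nonnegative and the density of $\mu_{\tau-\epsilon}$ converges pointwise. Step $(b)$ uses the arithmetic-geometric mean inequality and Jensen's inequality. The second moment of $\mu_\tau$ has derivative $n$, so the upper left derivative of $\Omega$ in $\tau$ is at most the integrand in \eqref{eq:hyp}. Since $\Omega$ is continuous, \eqref{eq:hyp} follows, including at $\tau_1=0$ and $\tau'=0$. The second argument is symmetric.

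We next observe that \eqref{eq:hyp} is preserved when the functions $\Omega$ are averaged and the curves are replaced by their geometric means. This is Jensen's inequality for $\exp(\frac12\log N_f-\frac12\log N_g)$ at positive arguments, and continuity at zero. Averaging over the values of $Q$ and applying Lemma~\ref{lem:comp} proves \eqref{eq:transport}, because $\Omega(0,0)\le\frac1n\E\|\vxi-\vs\|^2$.

For convexity, put $\alpha=\sqrt{N_g(\tau)}$ and $\beta=\sqrt{N_f(\tau')}$, and consider
\[
\Omega_{f,g}(\tau,\tau')=\|\max(g,\alpha)-\max(f,\beta)\|^2.
\]
Its derivative in $\alpha$ is $2\int_{\{g<\alpha\}}(\alpha-\max(f,\beta))\le2p_g(\tau)(\alpha-\beta)$, while $d\tau=2\alpha\,p_g(\tau)\,d\alpha$. Thus $\Omega_{f,g}$ satisfies \eqref{eq:hyp} and its symmetric version, and $\Omega_{f,g}(0,0)=\|f-g\|^2$. Applying Lemma~\ref{lem:comp} to an average of such functions proves convexity.
\end{proof}
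Since $m(f)$ and $\log N_{\cT f}$ are affine in $\log N_f$, the objectives in Theorem~\ref{th:main} are convex.

\subsection{Lower bound}\label{sec:lb}
\begin{lemma}[Lower bound]\label{lem:lb}
For every $n$, the costs $J_{n,\infty}$ and $J_{n,T}$ are at least the right-hand sides of \eqref{eq:main} and \eqref{eq:finite}, respectively.
\end{lemma}
\begin{proof}
Fix a policy with finite cost. Let $f_t$ and $g_t$ be the profiles of $\vxi_t$ and $\vs_t$ given $\vy^{t-1}$. Then $g_1\equiv\sqrt W$. By Lemmas~\ref{lem:stage} and \ref{lem:transport}, $g_{t+1}=\cT f_t$, and stage $t$ costs at least $k^2\|f_t-g_t\|^2+m(f_t)$. This settles the finite horizon.

Suppose that the policy has average cost $J$ over the infinite horizon. There are arbitrarily large $T$ with $\frac1n\E\|\vxi_T-\vu_T\|^2\le J+1$. For such a $T$, replace stage $T+1$ by a \emph{reset}: $\vx_{T+1}=-\vs_{T+1}$ and $\vu_{T+1}=0$. The reset costs at most $k^2(a^2(J+1)+W)$, so the average cost of this \emph{cycle} of $T+1$ stages is at most $J+o(1)$.

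In the cycle, $f_{T+1}=0$ and hence $\cT f_{T+1}=g_1$. Let $\log N_f$ be the average of the $\log N_{f_t}$ over the cycle. The average of the $\log N_{g_t}$ is then $\log N_{\cT f}$. By convexity, the average cost of the cycle is at least $k^2\|f-\cT f\|^2+m(f)\ge J^*$. Let $T\to\infty$.
\end{proof}

\subsection{Achievability (Upper bound)}
Fix profiles $f_1,\dots,f_T$, with $g_t$ as in Theorem~\ref{th:main}. Let $\hat p_t$, $p_t^*$, $\phi_t$ and $\hat q_{t+1}$ be given by Lemma~\ref{lem:ric} for $f_t$, and let $\hat q_1=1$.

We first choose finitely many levels. For $t<T$ and $p\in[\hat p_t,p_t^*]$, link the point $(t,p)$ to $(t+1,\phi_t(p))$. The links form disjoint paths. Keep the paths through the points $(t,1)$, $(t,\hat q_t)$, $(t,\hat p_t)$ and $(t,p_t^*)$ for $t\le T$, and let $\cP_t$ be the set of their levels at time $t$. Then $\cP_t$ is finite, and $\phi_t$ is an increasing bijection
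\begin{align}\label{eq:bij}
\cP_t\cap[\hat p_t,p_t^*]\longrightarrow\cP_{t+1}\cap[\hat q_{t+1},1].
\end{align}
A \emph{layer} at time $t$ is a pair $p'<p$ of consecutive levels of $\cP_t$.

We now build a scalar, zero-mean, jointly Gaussian model of one copy of \eqref{eq:plant}. It has auxiliary variables $c$, which will become codewords of rates $r(c)$. For each $p\in\cP_t$ it has a finite set $\cO_t(p)$ of auxiliary variables and past outputs. The set $\cO_t(1)$ will be the follower's knowledge before stage $t$.

\begin{lemma}[The Gaussian model]\label{lem:model}
The model can be built so that, for each $t$:
\begin{enumerate}
\item $\E[s_t|\cO_t(1)]=0$, and $\Var(s_t|\cO_t(p))=\sigma_{g_t}(p)$ for $p\in\cP_t$.
\item Each layer $p'<p$ has an auxiliary variable $c$ with $\cO_t(p')=\cO_t(p)\cup\{c\}$ and $r(c)-I(c;\cO_t(p))=\frac12\log(p/p')$.
\item If the layer has $p'\ge p_t^*$, then $r(c)\le I(c;\cO_t(p),y_t)$.
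\item $\E x_t^2\le\|f_t-g_t\|^2$, and $u_t=\E[\xi_t|\cO_t(p_t^*),y_t]$ satisfies $\E(\xi_t-u_t)^2=m(f_t)$.
\end{enumerate}
Each $c$ is created by adding independent Gaussian noise to a variable $\varepsilon$ that the leader can compute, and $r(c)=I(c;\varepsilon)$.
\end{lemma}
\begin{proof}
Assume that 1) and 2) hold at time $t$ for the levels $p\ge\hat q_t$. This is true for $t=1$ with $\cO_1(1)=\emptyset$. We drop the index $t$ from the profiles and from $\phi_t$.

\emph{New layers.} Go through the layers $p'<p\le\hat q_t$ from the top. Put $\varepsilon=s_t-\E[s_t|\cO_t(p)]$, which has variance $\sigma_g(p)$. Let $c$ be $\varepsilon$ plus independent noise, chosen so that $\Var(\varepsilon|c)=\sigma_g(p')$. The pair $(\varepsilon,c)$ is independent of $\cO_t(p)$. Since $g$ is constant on $(0,\hat q_t)$, we have $r(c)=\frac12\log(p/p')$. Thus 1) and 2) hold for all of $\cP_t$.

\emph{The leader's action.} List the levels as $1=p_0>\dots>p_L$, and put $p_{L+1}=0$. Let $\hat s_j=\E[s_t|\cO_t(p_j)]$ for $j\le L$, and $\hat s_{L+1}=s_t$. The increments $\hat s_j-\hat s_{j-1}$ are independent and sum to $s_t$. Their variances are $G_j=\int_{p_j}^{p_{j-1}}g^2>0$. With $F_j=\int_{p_j}^{p_{j-1}}f^2$, set
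\begin{align}\label{eq:policy}
\xi_t=\sum_{j=1}^{L+1}\sqrt{F_j/G_j}\,(\hat s_j-\hat s_{j-1}).
\end{align}
The first $i$ increments are functions of $\cO_t(p_i)$ and the others are independent of it. Hence $\Var(\xi_t|\cO_t(p))=\sigma_f(p)$ for $p\in\cP_t$. By the Cauchy--Schwarz inequality,
\[
\E x_t^2=\sum_j(\sqrt{F_j}-\sqrt{G_j})^2\le\|f-g\|^2.
\]
Together with the formula for $m(f)$ in \eqref{eq:ric}, this gives 4).

\emph{The measurement.} For a layer $p'<p$ we have $I(c;y_t|\cO_t(p))=\frac12\log\frac{1+\sigma_f(p)}{1+\sigma_f(p')}$. Subtracting this from 2) gives
\begin{align}\label{eq:debt}
r(c)-I(c;\cO_t(p),y_t)=\frac12\log\frac{\phi(p)}{\phi(p')}.
\end{align}
Since $\phi$ is nonincreasing on $[p_t^*,1]$, this gives 3).

\emph{The next stage.} Using \eqref{eq:bij}, define $\cO_{t+1}(\phi(p))=\cO_t(p)\cup\{y_t\}$ for $p\in\cP_t\cap[\hat p_t,p_t^*]$. The layers below $\hat p_t$ are discarded. Each of the new sets determines $u_t$, so \eqref{eq:ric} gives
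\[
\Var(s_{t+1}|\cO_{t+1}(\phi(p)))=\rho(\sigma_f(p))=\sigma_{g_{t+1}}(\phi(p)).
\]
Also $\E[s_{t+1}|\cO_{t+1}(1)]=0$ by the choice of $u_t$. Property 2) at time $t+1$ is \eqref{eq:debt}. This completes the induction.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:ub}
The quantities $\limsup_nJ_{n,\infty}$ and $\limsup_nJ_{n,T}$ are at most the right-hand sides of \eqref{eq:main} and \eqref{eq:finite}, respectively.
\end{lemma}
\begin{proof}
Fix $\delta>0$. We run the model of Lemma~\ref{lem:model} on $n$ copies, and use $\lceil\delta n\rceil$ further copies as a digital link. Every large number of copies can be split in this way, up to one spare copy that is added to the link.

\emph{The link.} On these copies, the leader makes $\vxi_t$ a codeword of unit power for the channel $\vy_t=\vxi_t+\vv_t$, and the follower applies zero. Since $\frac12\log2>\frac14$, the link carries $\delta n/4$ nats per stage with vanishing error probability. Each of its copies costs at most $1+2k^2(1+a^2+W)$ per stage.

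\emph{The code.} Let $A$ be the number of auxiliary variables. Choose $\epsilon>0$ smaller than all the rates $r(c)$, with $A\epsilon<\delta/8$. For each $c$, draw an independent codebook of $\lceil e^{n(r(c)+\epsilon)}\rceil$ words, with i.i.d.\ entries distributed as $c$. When $c$ is created, the leader computes the block $\varepsilon^n$. It selects a word $c^n$ with probability proportional to the Gaussian likelihood of $\varepsilon^n$ given $c^n$, and sends its index modulo $\lceil e^{2n\epsilon}\rceil$ over the link. All other operations of the model are linear and are applied coordinatewise. The leader can perform them because it knows its codewords and the past outputs.

At time $t$, the follower decodes the layers with $p'\ge p_t^*$ from the top. For each one, it looks for the unique word with the announced residue whose information density with the blocks of $(\cO_t(p),y_t)$ exceeds $n(r(c)-\epsilon/2)$. If there is no unique word, it takes the first word of the codebook. It then computes $\vu_t$.

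\emph{Analysis.} Give the follower the true words and residues. The real system agrees with this one until the first decoding error. Call a codebook \emph{planted} if $c^n$ is drawn from the memoryless test channel from $\varepsilon$ to $c$ and placed at a uniform index, with the other words drawn independently. Let $\mathsf P_j$ be the law of the system when the first $j$ codebooks, in order of creation, are planted.

Under $\mathsf P_{j-1}$, the block $\varepsilon^n$ for the $j$th variable is i.i.d.\ Gaussian and independent of the $j$th codebook. Under $\mathsf P_j$, it is the output of the backward test channel from a uniformly chosen word. The conditional law of everything else, given $\varepsilon^n$ and this codebook, is the same in both cases. The soft-covering lemma \cite{Cuff} states that these two joint laws of the codebook and $\varepsilon^n$ are at vanishing total variation distance when the rate exceeds $I(c;\varepsilon)$. Hence the distance between $\mathsf P_0$ and $\mathsf P_A$ tends to zero.

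Under $\mathsf P_A$, the signals are i.i.d.\ copies of the Gaussian model, and the unused words are independent of them. By 3) of Lemma~\ref{lem:model} and the law of large numbers, the true word passes its test with probability tending to one. There are $O(e^{n(r(c)-\epsilon)})$ competing words, and each passes with probability at most $e^{-n(r(c)-\epsilon/2)}$. So decoding errors have vanishing probability. In the real system, $\frac1n\|\vx_t\|^2$ and $\frac1n\|\vxi_t-\vu_t\|^2$ therefore converge in probability to their values in the model.

They also converge in mean. Even after an error, every signal is a fixed linear combination of $\vs_1$, the noises and words from the codebooks. The maximum of $\frac1n\|c^n\|^2$ over a Gaussian codebook of fixed rate has a second moment that is bounded in $n$. The costs are thus uniformly integrable.

Some realization of the codebooks and of the leader's randomization does at least as well as the average. Letting $n\to\infty$ and then $\delta\to0$ proves the bound for horizon $T$.

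\emph{Infinite horizon.} Take $f_t=f$ for $t\le T$, and append a reset of all copies before fixing the randomness. Up to terms that vanish as $n\to\infty$ and $\delta\to0$, the total cost of these $T+1$ stages is at most
\[
k^2\|f-\sqrt W\|^2+(T-1)k^2\|f-\cT f\|^2+Tm(f)+k^2(a^2m(f)+W).
\]
After the reset, the state is independent of the past and distributed as $\vs_1$, so the policy can be repeated forever. Divide by $T+1$ and let $T\to\infty$.
\end{proof}
Lemmas~\ref{lem:transport}, \ref{lem:lb} and \ref{lem:ub} prove Theorem~\ref{th:main}.

\subsection{Large process noise}
\begin{proof}[Proof of Theorem~\ref{th:closed}]
For the two-valued profiles of Section~\ref{sec:ex}, $\hat q_t=1$ for all $t$. Then \eqref{eq:policy} involves only $s_t$ and the variables created from it at time $t$. Thus $J^{(1)}$ is achievable without feedback.

For the converse, we relax a Riccati equation to a linear matrix inequality, as in \cite{SKH}. Take a cycle from Section~\ref{sec:lb}, let $t$ be uniform on it, and put $Q=(t,\vy^{t-1})$. Drop the index $t$ and let $\vs'=a\vxi+\vw$. Denote the error covariances of $(\vs,\vxi)$ given $Q$ and given $(Q,\vy)$, averaged over the coordinates, by
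\[
K=\begin{pmatrix}\Sigma&\Gamma\\\Gamma&\Pi\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\eta&C\\C&m\end{pmatrix}.
\]
The average cost of the cycle is at least $m+k^2(\Sigma+\Pi-2\Gamma)$. Because of the reset, $\Sigma=a^2m+W$ and $h(\vs|Q)=h(\vs'|Q,\vy)$, and this entropy is finite.

Let $d=(0,1)^T$. The conditional mean is at least as good as a linear update, so $\Lambda\preceq K-Kdd^TK/(1+\Pi)$. In particular, $m\le\Pi/(1+\Pi)$. A Schur complement and a congruence give
\[
\begin{pmatrix}K-\Lambda&Kd\\d^TK&1+\Pi\end{pmatrix}\succeq0
\quad\Longrightarrow\quad
\begin{pmatrix}K-\Lambda&\Lambda d\\d^T\Lambda&1-m\end{pmatrix}\succeq0.
\]
Thus $K-\Lambda-\Lambda dd^T\Lambda/(1-m)\succeq0$. Test this on the vector $(1,-\lambda)^T$ with $\lambda=\sqrt{\Sigma/(1+\Pi)}$:
\begin{align}\label{eq:test}
2\lambda\Gamma\le\Sigma+\lambda^2\Big(\Pi-\frac m{1-m}\Big)+\frac{2\lambda C-C^2}{1-m}-\eta.
\end{align}
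Next, expanding a joint entropy in two orders gives
\[
h(\vs|Q)+h(\vv)+h(\vw)\le h(\vs,\vy,\vs'|Q)=h(\vy|Q)+h(\vs'|Q,\vy)+h(\vs|Q,\vy,\vs').
\]
Cancel $h(\vs|Q)=h(\vs'|Q,\vy)$, and bound the two remaining entropies on the right by Gaussian ones. This gives $W\le(1+\Pi)(\eta-a^2C^2/\Sigma)$. Together with $\Lambda\succeq0$, we have for $m>0$
\begin{align}\label{eq:eta}
\eta\ge\max\Big\{\frac{\lambda^2W+a^2C^2}\Sigma,\ \frac{C^2}m\Big\}.
\end{align}
At $C_0=\lambda\sqrt m$, both convex functions in \eqref{eq:eta} equal $\lambda^2$, and their slopes are $2\lambda a^2\sqrt m/\Sigma$ and $2\lambda/\sqrt m$. The concave function of $C$ in \eqref{eq:test} has slope $2\lambda/(1+\sqrt m)$ at $C_0$. This lies between the other two slopes because $a^2\sqrt m\le W$. Hence the right-hand side of \eqref{eq:test} is largest at $C=C_0$ and $\eta=\lambda^2$. The same holds for $m=0$, where $C=0$ and $\eta\ge\lambda^2$. Substituting these values,
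\[
\Gamma\le\lambda\Big(\Pi+\frac{\sqrt m}{1+\sqrt m}\Big).
\]
So the average cost of every cycle is at least $J^{(1)}$. It follows that $J_{n,\infty}\ge J^{(1)}$ for every $n$.
\end{proof}

\end{document}
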